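\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definit}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Asymptotics of the discrete holomorphic map $Z^a$\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We give an elementary proof of the asymptotic formula for the discrete power
function $Z^a$, conjectured by Agafonov and Bobenko and established by Bobenko and
Its with the Riemann-Hilbert method. Along every lattice diagonal, the angles of the
underlying circle pattern satisfy a three-term relation which obeys a maximum
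principle with the factor $1/2$. This yields the leading term, its constant and the
quadratic error estimate, uniformly in the whole quadrant and in $0<a<2$.

\section{Introduction.}

Circle patterns have served as a nonlinear discrete model of holomorphic functions
since Thurston proposed to approximate the Riemann map by circle packings. The
orthogonal patterns with the combinatorics of the square grid are due to Schramm
\cite{Sch}. Their centers and intersection points form {\em discrete conformal maps}
in the sense of Bobenko and Pinkall \cite{BP}, that is, complex solutions of the
cross-ratio equation
\begin{equation}\label{cr}
\frac{(f_{n,m}-f_{n+1,m})(f_{n+1,m+1}-f_{n,m+1})}
{(f_{n+1,m}-f_{n+1,m+1})(f_{n,m+1}-f_{n,m})}=-1 .
\end{equation}
To single out a counterpart of $z^a$ on the quadrant
$\Z^2_+=\{(n,m)\in\Z^2: n,m\ge0\}$, Bobenko \cite{Bob} added a discrete form of
Euler's equation $af=zf'$,
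\begin{equation}\label{euler}
\begin{split}
af_{n,m}={}&2n\frac{(f_{n+1,m}-f_{n,m})(f_{n,m}-f_{n-1,m})}{f_{n+1,m}-f_{n-1,m}}\\
&+2m\frac{(f_{n,m+1}-f_{n,m})(f_{n,m}-f_{n,m-1})}{f_{n,m+1}-f_{n,m-1}},
\end{split}
\end{equation}
which is compatible with (\ref{cr}), see \cite{AB}. Here and below, a term carrying
the factor $n$ or $m$ is omitted when that factor is zero.

\begin{definit}\label{defZ}
Let $0<a<2$. The map $Z^a:\Z^2_+\to\C$ is the solution of (\ref{cr}) and
(\ref{euler}) with
\begin{equation}\label{init}
Z^a_{0,0}=0,\qquad Z^a_{1,0}=1,\qquad Z^a_{0,1}=e^{a\pi i/2}.
\end{equation}
\end{definit}

The subject of this paper is the following statement, conjectured in \cite{AB} and
proved in \cite{BI}.

\begin{theorem}\label{main}
For $0<a<2$, as $n^2+m^2\to\infty$ in $\Z_+^2$,
\begin{equation}\label{asym}
Z^a_{n,m}=c(a)\left(\frac{n+im}{2}\right)^a
\left(1+O\left(\frac1{n^2+m^2}\right)\right),\qquad
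c(a)=\frac{\Gamma\left(1-\frac a2\right)}{\Gamma\left(1+\frac a2\right)}.
\end{equation}
\end{theorem}
Our proof also shows that the error estimate is uniform in $a\in(0,2)$.

Agafonov and Bobenko \cite{AB} proved that $Z^a$ is an immersion and found its
asymptotics along the boundary of the quadrant. Agafonov proved that it is embedded
\cite{Ag1}. In \cite{Ag2} he used inequalities from that proof, and a linearization
along the lines $n-m={\rm const}$, to obtain the leading term on each such line.
There the constant is not evaluated and the estimates depend on the line. The only
proof of the full theorem that we know of is that of Bobenko and Its \cite{BI}. It
passes from a Lax pair to a monodromy problem and then to a matrix Riemann-Hilbert
problem, which is analyzed by nonlinear steepest descent with two Bessel
parametrices.

The proof given here uses trigonometry and Taylor's formula. We describe the circle
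pattern by the angles $\theta$ of its kites. On each line $n-m={\rm const}$ with $n-m$
even, three consecutive angles are linked by a relation which implies
$$
|\theta_{n,m}|\le\tfrac12\max_{j=0,\pm1}|\theta_{n+j,m+j}|+\frac{\pi}{2(n+m+1)} .
$$
The factor $1/2$ is the same on all the lines, up to the boundary of the quadrant.
Iteration gives $\theta=O((n+m)^{-1})$. A second application of the same principle,
now to the difference between $\theta$ and its continuous counterpart, determines
$\theta$ up to $O((n+m)^{-3})$. Summation then gives (\ref{asym}), and the constant
$c(a)$ is read off from a product along the axis $m=0$.

Several ingredients are not new. The Hirota variables and the form
(\ref{constraint}) of the constraint are those of Bobenko, Mercat and Suris
\cite{BMS}. The discrete Painlev\'e equation (\ref{dP}) and the boundary product
(\ref{axis}) are from \cite{AB}. So is the plan of constructing a pattern from the
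main diagonal outwards and recognizing it as $Z^a$ afterwards. Equation (\ref{dP})
was treated numerically as a boundary value problem in \cite{BIOW}. Working along
all the diagonals is Agafonov's idea \cite{Ag2}, and his argument is the closest to
ours. What we add is the maximum principle, with estimates that are uniform over the
diagonals and sharp enough to give the error term.

All these ingredients are derived below. Beyond Definition \ref{defZ}, no result on
$Z^a$ is assumed; in particular we do not use the immersion or embedding theorems.
Apart from calculus we need only Stirling's formula and the Poincar\'e-Miranda form
of Brouwer's theorem. The pattern is constructed in Section \ref{s.kites}. In Section
\ref{s.asym} we find its asymptotics and identify it with $Z^a$.

\section{The kite representation for $Z^a$.}\label{s.kites}

Throughout the paper,
$$
b=a-1\in(-1,1),\qquad z=n+im,\qquad s=n+m+1 .
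$$

\subsection{Kites and the constraint.}

Let $Q_{n,m}$ be the unit square with the lower left vertex $(n,m)\in\Z^2_+$. The
vertex $(n,m)$ and the square $Q_{n,m}$ are called even or odd according to the
parity of $n+m$. Our unknowns are a real function $\rho$ on the even vertices and a
real function $\phi$ on the odd vertices. Geometrically, $e^\rho$ is the radius of a
circle and $\phi$ is the rotation angle at an intersection point. Define $G$ by
$$
\tanh\frac{G(\theta)}2=\tan\frac\theta2,\qquad |\theta|<\frac\pi2 .
$$
It maps $(-\pi/2,\pi/2)$ bijectively onto $\R$, and $G(\theta)=\theta+O(\theta^3)$
near $0$.

\begin{definit}
The square $Q_{n,m}$ is a {\em kite} with the angle $\theta=\theta_{n,m}$ if
$|\theta|<\pi/2$ and
\begin{equation}\label{kite}
\begin{array}{lll}
\phi_{n,m+1}-\phi_{n+1,m}=\theta,&\quad\rho_{n+1,m+1}-\rho_{n,m}=G(\theta)
&\quad(Q_{n,m}\mbox{ even}),\\[1mm]
\phi_{n+1,m+1}-\phi_{n,m}=\theta,&\quad\rho_{n+1,m}-\rho_{n,m+1}=G(\theta)
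&\quad(Q_{n,m}\mbox{ odd}).
\end{array}
\end{equation}
\end{definit}

We denote the right, upper, left and lower neighbors of a vertex by $E,N,W,S$, and put
$$
\begin{array}{lll}
\displaystyle x=\tan\frac{\phi_E-\phi_W}2,&\displaystyle\quad
y=\tan\frac{\phi_N-\phi_S}2&\quad\mbox{at an even vertex},\\[3mm]
\displaystyle x=\tanh\frac{\rho_E-\rho_W}2,&\displaystyle\quad
y=\tanh\frac{\rho_N-\rho_S}2&\quad\mbox{at an odd vertex}.
\end{array}
$$
The {\em constraint} at the vertex $(n,m)$ is the equation
\begin{equation}\label{constraint}
C_{n,m}:=nx_{n,m}+my_{n,m}=
\begin{cases}0,& n+m\mbox{ even},\\ b,& n+m\mbox{ odd}.\end{cases}
\end{equation}
If it holds at an even vertex, we write
$$
\kappa_{n,m}=my_{n,m}=-nx_{n,m}.
$$
In particular, $\kappa_{n,m}=0$ when $nm=0$.

\begin{lemma}\label{l.local}
Suppose that $Q_{n,m}$ and all the squares of the quadrant sharing a side with it are
kites.
\begin{itemize}
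\item[{\rm(i)}] If the constraint holds at three vertices of $Q_{n,m}$, it holds at
the fourth.
\item[{\rm(ii)}] If $Q_{n,m}$ is even and the constraint holds at its two even
vertices, then
\begin{equation}\label{Codd}
C_{n,m+1}=C_{n+1,m}=s\sin\theta_{n,m}-(\kappa_{n,m}+\kappa_{n+1,m+1})\cos\theta_{n,m}.
\end{equation}
\end{itemize}
\end{lemma}

\proof Consider first an even kite with the angle $\alpha$ and an odd kite with the
angle $\beta$ which have a common side. Let $p$ be the even end of this side and $q$
the odd end. If the side is vertical, then (\ref{kite}) gives
$\phi_E-\phi_W=\beta-\alpha$ at $p$ and $\rho_E-\rho_W=G(\alpha)+G(\beta)$ at $q$,
whichever kite lies on the left. By the addition formula for $\tanh$,
$$
x_p=\tan\frac{\beta-\alpha}2,\qquad
x_q=\frac{\sin\frac{\alpha+\beta}2}{\cos\frac{\beta-\alpha}2}
=\sin\alpha+x_p\cos\alpha=\sin\beta-x_p\cos\beta .
$$
If the side is horizontal, then $\phi_N-\phi_S=\alpha+\beta$ at $p$ and
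$\rho_N-\rho_S=G(\alpha)-G(\beta)$ at $q$, so
$$
y_p=\tan\frac{\alpha+\beta}2,\qquad
y_q=\frac{\sin\frac{\alpha-\beta}2}{\cos\frac{\alpha+\beta}2}
=\sin\alpha-y_p\cos\alpha=y_p\cos\beta-\sin\beta .
$$
Apply this to the sides of $Q_{n,m}$, and let $\theta=\theta_{n,m}$. A side lying on
a coordinate axis is not needed, because it enters with the factor zero. If $Q_{n,m}$
is even, we get
\begin{align*}
C_{n,m+1}&=s\sin\theta+\bigl(nx_{n,m}-(m+1)y_{n+1,m+1}\bigr)\cos\theta,\\
C_{n+1,m}&=s\sin\theta+\bigl((n+1)x_{n+1,m+1}-my_{n,m}\bigr)\cos\theta .
\end{align*}
This proves (ii), and shows that
$C_{n,m+1}-C_{n+1,m}=(C_{n,m}-C_{n+1,m+1})\cos\theta$. If $Q_{n,m}$ is odd, we get
\begin{align*}
C_{n,m}&=(n-m)\sin\theta+\bigl(my_{n+1,m}-nx_{n,m+1}\bigr)\cos\theta,\\
C_{n+1,m+1}&=(n-m)\sin\theta+\bigl((m+1)y_{n,m+1}-(n+1)x_{n+1,m}\bigr)\cos\theta,
\end{align*}
whence $C_{n,m}-C_{n+1,m+1}=(C_{n+1,m}-C_{n,m+1})\cos\theta$. Since $\cos\theta\ne0$,
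in both cases $C$ has equal values at one pair of opposite vertices if and only if it
has equal values at the other pair. This proves (i). \qed

\subsection{Construction of the pattern.}

\begin{prop}\label{p.exist}
There are functions $\rho,\phi$ with $\rho_{0,0}=\phi_{1,0}=0$ for which every square
of $\Z^2_+$ is a kite and the constraint holds at every vertex.
\end{prop}

\proof {\it Step 1.} We find numbers $t_n\in(-\pi/2,\pi/2)$, $n\ge0$, such that
\begin{equation}\label{dP}
(2n+1)\sin t_n-\left(n\tan\frac{t_{n-1}+t_n}4
+(n+1)\tan\frac{t_n+t_{n+1}}4\right)\cos t_n=b .
\end{equation}
The Poincar\'e-Miranda theorem \cite{Mir} says that a continuous map
$F:[-T,T]^L\to\R^L$ has a zero if, for each $n$, its $n$-th component is $\ge0$ on
the face $t_n=T$ and $\le0$ on the face $t_n=-T$. Choose $T\in(0,\pi/2)$ with
$\tan(T/2)\ge|b|$. If $t_n=T$ and $|t_{n\pm1}|\le T$, the left side of (\ref{dP}) is
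at least
$$
(2n+1)\left(\sin T-\cos T\tan\frac T2\right)=(2n+1)\tan\frac T2\ge|b| .
$$
Likewise it is at most $-|b|$ if $t_n=-T$. So the equations with $0\le n<L$, in which
we set $t_L=0$, have a solution in $[-T,T]^L$. As $L\to\infty$, a subsequence of these
solutions converges coordinatewise to a solution of all the equations (\ref{dP}).

{\it Step 2.} Call $|n-m|$ the {\em level} of the vertex $(n,m)$ and of the square
$Q_{n,m}$. We shall establish the following statement for all $k\ge2$, never changing
the values already defined.
\begin{itemize}
\item[$(P_k)$] $\rho$ and $\phi$ are defined at the vertices of level $\le k$, the
squares of level $<k$ are kites, and the constraint holds at the vertices of level
$<k$.
\end{itemize}
Put
$$
\phi_{n,n+1}=-\phi_{n+1,n}=\frac{t_n}2,\qquad \rho_{0,0}=0,\qquad
\rho_{n+1,n+1}=\rho_{n,n}+G(t_n).
$$
Then $Q_{n,n}$ is a kite with the angle $t_n$. For $n\ge1$ we have
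$y_{n,n}=-x_{n,n}=\tan\frac{t_{n-1}+t_n}4$, so the constraint holds at level $0$. In
the squares $Q_{n+1,n}$ and $Q_{n,n+1}$ the two values of $\phi$ differ by
$\pm(t_n-t_{n+1})/2\in(-\pi/2,\pi/2)$. Hence we can choose $\rho_{n+2,n}$ and
$\rho_{n,n+2}$ so that these squares are kites. By (\ref{Codd}) and (\ref{dP}) the
constraint holds at level $1$. This is $(P_2)$.

{\it Step 3.} Assume $(P_k)$ with $k\ge2$. Each square of level $k$ has exactly one
vertex of level $k+1$, and each such vertex belongs to exactly one square of level
$k$. We choose the value at this vertex so as to make the square a kite.

If $k$ is even, both values of $\rho$ in the square are known. They determine
$\theta\in(-\pi/2,\pi/2)$ by (\ref{kite}), and $\theta$ determines the new value of
$\phi$.

If $k$ is odd, both values of $\phi$ are known. Then (\ref{kite}) determines the new
value of $\rho$, provided that they differ by less than $\pi/2$. To check this,
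consider the vertex of level $k-1$ of our square. It is even, its coordinates are
positive, and the three other squares around it are kites. Therefore, at this vertex,
$$
|\phi_N-\phi_E|,\ |\phi_W-\phi_S|<\frac\pi2,\qquad
|\phi_E-\phi_W|,\ |\phi_N-\phi_S|<\pi .
$$
The constraint now shows that $(\phi_E-\phi_W)(\phi_N-\phi_S)\le0$. This inequality
says that $\phi_E-\phi_S$ lies between $\phi_W-\phi_S$ and $\phi_E-\phi_N$, and also
that $\phi_N-\phi_W$ lies between $\phi_N-\phi_E$ and $\phi_S-\phi_W$. So
$|\phi_E-\phi_S|$ and $|\phi_N-\phi_W|$ are less than $\pi/2$, and one of these is the
difference in question.

Finally, every vertex of level $k$ belongs to a square of level $k-1$ whose other
three vertices have level $<k$. By Lemma \ref{l.local}(i) the constraint holds at it.
This proves $(P_{k+1})$. Adding a constant to $\phi$, we achieve $\phi_{1,0}=0$. \qed

We fix such a pair $\rho,\phi$ for the rest of the paper. On the axes the constraint
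can be solved explicitly. At the even vertices it gives $\phi_{n+1,0}=\phi_{n-1,0}$ and
$\phi_{0,m+1}=\phi_{0,m-1}$, so that
\begin{equation}\label{phiaxis}
\phi_{n,0}=0,\qquad \phi_{0,m}=\phi_{0,1}\qquad(n,m\mbox{ odd}).
\end{equation}
At an odd vertex $(n,0)$ it gives $e^{\rho_{n+1,0}-\rho_{n-1,0}}=(n+b)/(n-b)$, so that
\begin{equation}\label{axis}
e^{\rho_{2k,0}}=\prod_{j=1}^k\frac{2j-1+b}{2j-1-b}
=\frac{\Gamma(1-\frac a2)}{\Gamma(\frac a2)}\,
\frac{\Gamma(k+\frac a2)}{\Gamma(k+1-\frac a2)} .
\end{equation}

\subsection{The associated discrete conformal map.}

Put $w=e^\rho$ at the even vertices and $w=e^{i\phi}$ at the odd ones.

\begin{prop}\label{p.map}
If $\phi_{0,1}=b\pi/2$, then the map $f=Z^a$ satisfies
\begin{equation}\label{edges}
f_{n+1,m}-f_{n,m}=w_{n,m}w_{n+1,m},\qquad f_{n,m+1}-f_{n,m}=iw_{n,m}w_{n,m+1}.
\end{equation}
\end{prop}

\proof For a square of either parity, (\ref{kite}) gives
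$$
\frac{w_{n+1,m+1}-w_{n,m}}{w_{n+1,m+1}+w_{n,m}}
=i\,\frac{w_{n+1,m}-w_{n,m+1}}{w_{n+1,m}+w_{n,m+1}};
$$
both sides equal $\tan\frac\theta2$ for an even square and $i\tan\frac\theta2$ for an
odd one. After clearing denominators this becomes the Hirota equation
$$
w_{n,m}w_{n+1,m}+iw_{n+1,m}w_{n+1,m+1}=iw_{n,m}w_{n,m+1}+w_{n,m+1}w_{n+1,m+1},
$$
which is the compatibility condition of (\ref{edges}). So (\ref{edges}) has a solution
$f$ with $f_{0,0}=0$. Substitution shows that $f$ satisfies (\ref{cr}). It also
satisfies (\ref{init}), because $f_{1,0}=1$ and $f_{0,1}=ie^{ib\pi/2}=e^{a\pi i/2}$.

Next we check (\ref{euler}) on the axis $m=0$; the other axis is treated in the same
way. Let $u_n=f_{n+1,0}-f_{n,0}$. By (\ref{constraint}), the number
$$
\delta_n=n\,\frac{u_n-u_{n-1}}{u_n+u_{n-1}}
=n\,\frac{w_{n+1,0}-w_{n-1,0}}{w_{n+1,0}+w_{n-1,0}}
$$
is $b$ for odd $n$ and $0$ for even $n$. The right side of (\ref{euler}) is $h_0=0$
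at the origin, and for $n\ge1$ it is
$$
h_n=\frac{2nu_nu_{n-1}}{u_n+u_{n-1}}=(n-\delta_n)u_n=(n+\delta_n)u_{n-1}.
$$
Hence $h_{n+1}-h_n=(1+\delta_n+\delta_{n+1})u_n=au_n$ for $n\geq 0$, and
$h_n=af_{n,0}$.

Starting from (\ref{init}), equation (\ref{euler}) determines the values on the axes
one after another, and then (\ref{cr}) determines all the others. Each step is a
fractional linear equation for the new value. It is nondegenerate, since the
differences (\ref{edges}) do not vanish and since $f_{n+1,m}=f_{n,m+1}$ would make the
cross-ratio equal to $1$. Thus $f=Z^a$. \qed

The value of $\phi_{0,1}$ was not prescribed in the construction. We shall obtain it
from the asymptotics.

\section{Asymptotic analysis.}\label{s.asym}

In this section an estimate $O(s^{-\nu})$ is understood for $s\ge s_0$. Both $s_0$ and
the implied constant are independent of $n$, $m$ and $a$. Note that $s$ is comparable
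to $|z|$ for $z\neq0$.

\subsection{The maximum principle.}

For a function $d$ on the even squares, let $d^*_{n,m}$ be the largest of the numbers
$|d_{n-1,m-1}|$, $|d_{n,m}|$, $|d_{n+1,m+1}|$. The first of them is omitted if $nm=0$.

\begin{lemma}\label{l.max}
Let $\nu>0$. If $d$ is bounded and $|d_{n,m}|\le\frac12d^*_{n,m}+Ks^{-\nu}$ for all
even squares, then
$$
|d_{n,m}|\le Ks^{-\nu}\sum_{j\ge0}2^{-j}(2j+1)^\nu .
$$
\end{lemma}

\proof Start at $Q_{n,m}$ and apply the inequality repeatedly, each time moving to a
square at which the maximum $d^*$ is attained. After $j$ moves the value of $s$ has
been replaced by a number which is at least $\max(1,s-2j)\ge s/(2j+1)$. The remainder
after $j$ moves is at most $2^{-j}\sup|d|$ and tends to zero. \qed

We now write down the relations to which the lemma will be applied. By (\ref{Codd}),
for every even square,
\begin{equation}\label{rel1}
s\sin\theta_{n,m}=b+(\kappa_{n,m}+\kappa_{n+1,m+1})\cos\theta_{n,m}.
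\end{equation}
At an even vertex with $nm\ne0$, the definition of $\kappa$ means that
\begin{equation}\label{NS}
\phi_N-\phi_S=2\arctan\frac{\kappa_{n,m}}m,\qquad
\phi_W-\phi_E=2\arctan\frac{\kappa_{n,m}}n .
\end{equation}
Since $\phi_N-\phi_E=\theta_{n,m}$ and $\phi_W-\phi_S=\theta_{n-1,m-1}$, adding these
equations gives
\begin{equation}\label{rel2}
\arctan\frac{\kappa_{n,m}}m+\arctan\frac{\kappa_{n,m}}n
=\tau_{n,m}:=\frac{\theta_{n-1,m-1}+\theta_{n,m}}2 .
\end{equation}
Together, (\ref{rel1}) and (\ref{rel2}) form a three-term relation along each even
diagonal.

\subsection{Asymptotics of the angles.}

\begin{prop}\label{p.first}
On the even squares, $\theta_{n,m}=O(s^{-1})$.
\end{prop}

\proof Let $\kappa_{n,m}\ne0$. The two terms on the left of (\ref{rel2}) have the same
sign. If $\alpha,\beta\in(0,\pi/2)$ are their absolute values, then by the convexity
of the cotangent
$$
\frac{m+n}{|\kappa_{n,m}|}=\cot\alpha+\cot\beta\ge2\cot\frac{|\tau_{n,m}|}2,
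\qquad\mbox{that is,}\qquad
|\kappa_{n,m}|\le\frac{n+m}2\tan\frac{|\tau_{n,m}|}2 .
$$
Fix an even square and put $\theta=\theta_{n,m}$, $M=\theta^*_{n,m}<\pi/2$. The last
inequality, at the two even vertices of the square, gives
$|\kappa_{n,m}|+|\kappa_{n+1,m+1}|\le s\tan(M/2)$. By (\ref{rel1}),
$$
\sin|\theta|-\cos\theta\tan\frac M2\le\frac1s,\qquad\mbox{hence}\qquad
\sin\left(|\theta|-\frac M2\right)\le\frac1s .
$$
Thus $|\theta|\le M/2+\pi/(2s)$, and Lemma \ref{l.max} applies with $\nu=1$. \qed

For $\zeta=\xi+i\eta\neq0$ in the closed first quadrant, put
$$
g(\zeta)=\Re\frac{b(1+i)}\zeta=b\,\frac{\xi+\eta}{\xi^2+\eta^2},\qquad
\mu(\zeta)=\frac{\xi\eta}{\xi+\eta}.
$$
Then
\begin{equation}\label{gmu}
(\xi+\eta)\,g=b+2\mu g,\qquad 0\le\mu\le\frac{\xi+\eta}4 .
\end{equation}
From now on $\zeta=z+\frac{1+i}2$ is the center of $Q_{n,m}$, so that $\xi+\eta=s$.

\begin{prop}\label{p.second}
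On the even squares, $\theta_{n,m}=g(\zeta)+O(s^{-3})$.
\end{prop}

\proof By Proposition \ref{p.first}, $\tau_{n,m}=O(s^{-1})$. The two terms on the left
of (\ref{rel2}) have the same sign, so each is $O(s^{-1})$ and differs from its tangent
by $O(s^{-3})$. Therefore
\begin{equation}\label{kappalin}
\kappa_{n,m}=\mu(z)\bigl(\tau_{n,m}+O(s^{-3})\bigr).
\end{equation}
If $nm=0$, then $\kappa_{n,m}=\mu(z)=0$, and the terms containing $\mu(z)$ below are
absent. In particular $\kappa=O(1)$, and (\ref{rel1}) takes the form
\begin{equation}\label{lin}
s\,\theta_{n,m}=b+\mu(z)\,\tau_{n,m}+\mu(z')\,\tau_{n+1,m+1}+O(s^{-2}),
\qquad z'=z+1+i .
\end{equation}
The numbers $g(\zeta)$ satisfy the same equation. Indeed, $g$ and
$\mu g=b\xi\eta/|\zeta|^2$ are smooth away from the origin and homogeneous of degrees
$-1$ and $0$. So the mean of the values at the ends of a diagonal step differs from
the value at its midpoint by $O(s^{-3})$ for $g$ and by $O(s^{-2})$ for $\mu g$. Using
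this and (\ref{gmu}), we find
\begin{align*}
b&+\mu(z)\frac{g(\zeta-1-i)+g(\zeta)}2+\mu(z')\frac{g(\zeta)+g(\zeta+1+i)}2\\
&=b+(\mu g)(z)+(\mu g)(z')+O(s^{-2})\\
&=b+2(\mu g)(\zeta)+O(s^{-2})=s\,g(\zeta)+O(s^{-2}).
\end{align*}
Subtract this from (\ref{lin}) and put $d_{n,m}=\theta_{n,m}-g(\zeta)$. Since
$\mu(z)+\mu(z')\le s/2$ by (\ref{gmu}), we obtain
$$
|d_{n,m}|\le\tfrac12d^*_{n,m}+Ks^{-3}
$$
for $s\ge s_0$. As $|d|\le\pi/2+2$, the inequality holds for all $s$ after $K$ is
increased. Lemma \ref{l.max} with $\nu=3$ completes the proof. \qed

\subsection{Asymptotics of the Hirota variables.}

\begin{prop}\label{p.w}
Let $A=2^{-a}a\,c(a)$. Then
\begin{equation}\label{rhophi}
\rho_{n,m}=b\log|z|+\log A+O(s^{-2}),\qquad \phi_{n,m}=b\arg z+O(s^{-2}).
\end{equation}
Moreover, $\phi_{0,1}=b\pi/2$.
\end{prop}

\proof Put $\tilde\rho=\rho-b\log|z|$ and $\tilde\phi=\phi-b\arg z$. We claim that the
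increments of $\tilde\rho$ and $\tilde\phi$ along the diagonals of every square
$Q_{n,m}$ are $O(s^{-3})$.

Let $\omega=b(1+i)/\zeta$. By Taylor's formula at the center $\zeta$, the increment of
$b\log z$ is $\omega+O(s^{-3})$ from $z$ to $z+1+i$, and $i\omega+O(s^{-3})$ from $z+1$
to $z+i$. We compare this with (\ref{kite}) and recall that
$G(\theta)=\theta+O(\theta^3)$. It follows that both increments are $O(s^{-3})$ as soon
as
$$
\theta_{n,m}=\Re\omega+O(s^{-3})\ \mbox{ for an even square},\qquad
\theta_{n,m}=\Im\omega+O(s^{-3})\ \mbox{ for an odd square}.
$$
The first condition is Proposition \ref{p.second}. The second is equivalent to the
estimate for the increment of $\tilde\phi$ alone, which we now verify.

At an even vertex with $nm\ne0$, Proposition \ref{p.second} gives
$\tau_{n,m}=g(z)+O(s^{-3})$. By (\ref{kappalin}) and (\ref{NS}),
$$
\frac{\kappa_{n,m}}m=\frac{n}{n+m}\,g(z)+O(s^{-3})=\frac{bn}{|z|^2}+O(s^{-3}),\qquad
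\phi_N-\phi_S=\frac{2bn}{|z|^2}+O(s^{-3}).
$$
Also $\arg(z+i)-\arg(z-i)=2n/|z|^2+O(s^{-3})$, so
$\tilde\phi_N-\tilde\phi_S=O(s^{-3})$. The pairs $N,E$ and $S,W$ span diagonals of even
squares. Hence the values of $\tilde\phi$ at all four neighbors agree up to
$O(s^{-3})$. Every odd square has an even vertex with positive coordinates, and its
odd vertices are neighbors of that vertex. The claim follows.

Summing the increments along the ray $(n+j,m+j)$, $j\ge0$, we see that $\tilde\rho$ has
a limit along this ray, which differs from $\tilde\rho_{n,m}$ by
$\sum_jO((s+2j)^{-3})=O(s^{-2})$. Adjacent even rays have the same limit, because the
increments in the transversal direction tend to zero. Thus
$\tilde\rho=\rho_\infty+O(s^{-2})$ in the whole quadrant, with a single constant
$\rho_\infty$. In the same way $\tilde\phi=\phi_\infty+O(s^{-2})$.

We evaluate the two constants on the axis $m=0$. By (\ref{phiaxis}), $\phi_\infty=0$.
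By (\ref{axis}) and Stirling's formula,
$$
e^{\rho_\infty}=\lim_{k\to\infty}(2k)^{1-a}e^{\rho_{2k,0}}
=2^{1-a}\,\frac{\Gamma(1-\frac a2)}{\Gamma(\frac a2)}=A .
$$
This proves (\ref{rhophi}). On the axis $n=0$, (\ref{phiaxis}) and (\ref{rhophi}) now
give $\phi_{0,1}=\lim_{m\to\infty}\phi_{0,m}=b\pi/2$. \qed

\subsection{Asymptotics of $Z^a$. End of the proof of Theorem \ref{main}.}

By Propositions \ref{p.map} and \ref{p.w}, the map $Z^a$ satisfies (\ref{edges}). By
definition it satisfies (\ref{euler}), which therefore reads
\begin{equation}\label{final}
aZ^a_{n,m}=w_{n,m}\left(n\,\frac{2w_Ew_W}{w_E+w_W}+im\,\frac{2w_Nw_S}{w_N+w_S}\right).
\end{equation}
According to (\ref{rhophi}), up to a factor $1+O(s^{-2})$ the function $w$ equals
$A|z|^b$ at the even vertices and $(z/|z|)^b$ at the odd ones. One of these two smooth
functions describes $w_{n,m}$. The other, which we denote by $v$, describes the four
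neighbors. By Taylor's formula, the values of $w$ at two opposite neighbors have the
form $v(z)(1\pm\epsilon+O(s^{-2}))$ with $\epsilon=O(s^{-1})$. Their harmonic mean is
thus $v(z)(1+O(s^{-2}))$. For either parity of $n+m$ the product of the two smooth
functions is $Az^b$, and $n,m\le|z|$. So (\ref{final}) gives
$$
aZ^a_{n,m}=Az^b\,(n+im)\bigl(1+O(s^{-2})\bigr)
=a\,c(a)\left(\frac z2\right)^a\bigl(1+O(|z|^{-2})\bigr).
$$
This is (\ref{asym}), and Theorem \ref{main} is proved. \qed

\end{document}
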